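\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Int}{int}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wW}{\widehat W}
\title{\bfseries Triple Point Numbers beyond Quandle Cohomology:\\
Signatures and Twist-Spun Alternating Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every alternating knot $K$, the triple point number of its $2$-twist spin lies between
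$\eps\,c(K)$ and $4c(K)$, where $c(K)$ is the crossing number and $\eps>0$ is an absolute
constant. The lower bound comes from an inequality for all fibered $2$-knots: the
$\rho$-invariants of the closed fiber are at most linear in the triple point number. Using the
Inoue--Kabaya map and a loop space model, we show that quandle cycles cannot give this bound.
For infinitely many $q$ there are two $2$-knots with the same knot quandle and the same shadow
fundamental class whose triple point numbers have orders of magnitude $q$ and $\log q$.
\end{abstract}
\begin{quote}
\small
\noindent\textbf{2020 Mathematics Subject Classification.}\enspace Primary 57K45. Secondary 57K12, 57K31, 58J28.\par
\noindent\textbf{Keywords.}\enspace triple point number, twist-spun knot, $\rho$-invariant, alternating knot, quandle cohomology, Inoue--Kabaya map.
\end{quote}

\section{Introduction}

We estimate triple point numbers of $2$-knots by signature invariants of Seifert hypersurfaces.
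Can the triple point number be recovered from quandle cohomology, at least in order of magnitude?

A $2$-knot $F$ is a smooth oriented $2$-sphere in $S^4$. A diagram of $F$ is a generic projection
to $3$-space together with the relative heights of the sheets. Its singularities are double curves,
triple points, and branch points. The least number $t(F)$ of triple points in a diagram is the
analogue of the crossing number. Basic examples are the $2$-twist spins $\tau^2K$ of classical
knots. By Zeeman's theorem \cite{Zeeman}, $\tau^2K$ is fibered, its closed fiber is the double
branched cover $\Sigma_K$ of $K$, and its monodromy is the covering involution. Satoh's diagrams
\cite{SatohDiagram} need at most two triple points for each crossing and each twist, so
\begin{equation}\label{eq:upper}
 t(\tau^2K)\le 4c(K)\,.
\end{equation}
Improvements for special diagrams are given in \cite{SatohDiagram,Yashiro}.

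Lower bounds are harder. Kamada \cite{Kamada} showed that $t$ is unbounded on $2$-knots. Exact
positive values have been obtained from the quandle cocycle invariants of \cite{CJKLS}. Satoh and
Shima \cite{SatohShima} proved $t(\tau^23_1)=4$. Following an estimate of Hatakenaka
\cite{Hatakenaka}, Satoh \cite{SatohLength} proved $t(\tau^24_1)=t(\tau^25_1)=8$, and Inoue
\cite{InoueLength} proved $t(\tau^25_2)=8$. These proofs show that a certain cocycle vanishes on
all short quandle cycles. Inoue \cite{Inoue2026} points out that no other way of determining triple
point numbers is known, and gives this as a motivation for constructing cocycles by maps such as
the Inoue--Kabaya (IK) map \cite{IK}. Nosaka \cite{Model,Operations} described quandle
cohomology and the IK map in terms of loop spaces.

We prove a lower bound of a different kind. Let $F$ be a fibered $2$-knot with closed fiber
$\Sigma$, and let $\chi:\pi_1\Sigma\to U(k)$ have finite image. Then the Atiyah--Patodi--Singer
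invariant satisfies
\[
 |\rho(\Sigma,\chi)|\le C\,k\,t(F)
\]
with an absolute constant $C$ (Theorem~\ref{thm:main}). The difficulty is that a diagram with few
triple points can have arbitrarily many double circles and arbitrarily knotted complementary
regions. We show that these contribute to a Seifert hypersurface only copies of $S^2\times[0,1]$
and a part whose loops are null-homotopic in the complement (Theorem~\ref{thm:structure}).

The inequality determines the order of magnitude of $t(\tau^2K)$ for every alternating knot $K$:
\[
 \eps\,c(K)\le t(\tau^2K)\le 4c(K)
\]
with an absolute constant $\eps>0$ (Theorem~\ref{thm:alternating}). Thus the diagram spun from a
reduced alternating diagram is minimal up to a universal factor. This is a coarse four-dimensional
counterpart of Tait's conjecture on crossing numbers. The proof also shows that the minimal number
of tetrahedra in $\Sigma_K$ is comparable to $c(K)$ (Corollary~\ref{cor:complexity}). For
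two-bridge knots, this last statement is a theorem of Lackenby and Purcell \cite{LP}.

The opening question has a negative answer. For infinitely many odd $q$, the $2$-twist spin of the
$(2,q)$-torus knot has the same knot quandle and the same shadow fundamental class as a $2$-knot
with $O(\log q)$ triple points (Theorem~\ref{thm:gap}). Its own triple point number is at least
$\eps q$. Hence every estimate by lengths of quandle cycles is exponentially far from the truth on
this family. The equality of the two classes is proved with the IK map and Nosaka's model.

Signature invariants of Seifert hypersurfaces were applied to $2$-knots by Ruberman
\cite{Ruberman}. Linear bounds for $\rho$-invariants go back to Cheeger and Gromov \cite{ChG}. Cha
\cite{Cha} proved them in terms of triangulations and applied them to the complexity of lens
spaces. We include a short proof of the version that we need. We do not compute $\eps$, and we
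determine no new exact value of $t$.

\section{Signature invariants and triangulations}\label{sec:rho}
In this section, we bound $\rho$-invariants by the number of tetrahedra and isolate the
contribution of long Dehn fillings.

\subsection{Conventions and gluing}
Manifolds are oriented and may be disconnected. A triangulation is a decomposition into tetrahedra
whose faces are glued in pairs or lie on the boundary. The letter $C$ denotes absolute constants,
which may change from line to line. By a flat bundle of rank $k$ we mean the Hermitian bundle
associated with a principal $A$-bundle, for a finite subgroup $A\subset U(k)$. Trivializations
and identifications refer to the principal bundle.

For a flat bundle $\chi$ on a closed $3$-manifold $Y$, let $\rho(Y,\chi)$ be the invariant of
\cite[Theorem 2.4]{APS}. It is additive under disjoint union, changes sign with the orientation,
and vanishes for trivial bundles. If $\chi$ is a flat bundle of rank $k$ on a compact $4$-manifold
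$V$, then
\begin{equation}\label{eq:aps}
 \rho(\partial V,\chi)=k\sign(V)-\sign_\chi(V),
\end{equation}
where $\sign_\chi$ is the signature of the twisted intersection form. If a subspace $V_0\subset V$
can be deformed into $\partial V$, the image of $H_2(V_0;\chi)$ lies in the radical of this form.
Therefore
\begin{equation}\label{eq:radical}
 |\sign_\chi(V)|\le\dim H_2(V,V_0;\chi)\,.
\end{equation}

Let $g:\R\to\R$ be the function of period one with $g(\theta)=2\theta(1-\theta)$ on $[0,1]$. It is
even and $2$-Lipschitz. Let $L_e$ be the circle bundle over $S^2$ with Euler number $e\ne0$, and
let $\chi$ be a character taking the fiber to $\exp(2\pi i\theta)$. Applying
\cite[Lemma 3.1]{CG} to the disc bundle gives $\rho(L_e,\chi)=\pm(e\,g(\theta)-\sign e)$ for
$\theta\notin\Z$. Hence, for all $\theta$,
\begin{equation}\label{eq:lens}
 |\rho(L_e,\chi)\mp e\,g(\theta)|\le1,
\end{equation}
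where the sign depends only on conventions.

The following is a coarse form of Wall's non-additivity theorem \cite{Wall}.

\begin{lemma}[Three pieces]\label{lem:three}
Let $Y_1,Y_2,Y_3$ be compact $3$-manifolds with common boundary $S$, carrying flat bundles of rank
$k$ which are identified over $S$. Put $Y_{ij}\coloneqq Y_i\cup_S(-Y_j)$. Then
\[
 |\rho(Y_{12})+\rho(Y_{23})+\rho(Y_{31})|\le4k\,b_1(S)\,.
\]
\end{lemma}
\begin{proof}
Take the product of $S$ with a hexagon, and attach the manifolds $Y_i\times[0,1]$ along three
alternate sides. The bundles extend over the resulting $4$-manifold $V$, whose boundary is
$Y_{12}\sqcup Y_{23}\sqcup Y_{31}$. Put $V_0\coloneqq\bigsqcup_iY_i\times[0,1]$. By excision,
$H_2(V,V_0;\chi)\cong H_1(S;\chi)^{\oplus2}$, which has dimension at most $2k\,b_1(S)$. Apply
\eqref{eq:radical} to both terms of \eqref{eq:aps}.
\end{proof}

\begin{lemma}[Removing a part with trivial holonomy]\label{lem:double}
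Let $Y=Y_0\cup_SP$ be closed, and let $\chi$ be a flat bundle of rank $k$ on $Y$ which is
trivialized over $P$. On the double $DY_0$, let $\chi'$ be the bundle equal to $\chi$ on one half
and trivial on the other. Then
\[
 |\rho(Y,\chi)-\rho(DY_0,\chi')|\le4k\,b_1(S)\,.
\]
A component $T\times[0,1]$ of $Y_0$, with $T$ a closed surface, contributes zero to
$\rho(DY_0,\chi')$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:three} to $(Y_0,\chi)$, to $-P$, and to $Y_0$ with the trivial bundle. The
three closed manifolds are $(Y,\chi)$, a manifold with trivial bundle, and $-(DY_0,\chi')$. The
double of $T\times[0,1]$ is $T\times S^1$, and $\chi'$ is pulled back from $S^1$ there. An
orientation-reversing diffeomorphism of $T$ shows that its invariant vanishes.
\end{proof}

\subsection{Linear bounds}
The next proposition is a version of the bounds in \cite{ChG,Cha}. The device of filling several
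copies of the manifold at once is also used by Lim \cite{Lim}.

\begin{proposition}[Linear bound]\label{prop:linear}
If a closed $3$-manifold $Y$ has a triangulation with $n$ tetrahedra, then
$|\rho(Y,\chi)|\le52kn$ for every flat bundle $\chi$ of rank $k$.
\end{proposition}
\begin{proof}
Let $\widetilde Y\to Y$ be the principal $A$-bundle, and put $q\coloneqq|A|$. Let $\Theta$ be the
$2$-skeleton and let $U$ be a regular neighborhood of the $1$-skeleton. Put
\[
 Z\coloneqq(Y\times[0,3])\setminus\Int(U\times[1,2]),\qquad
 \mathcal B\coloneqq(\Theta\setminus\Int U)\times\{3/2\}\,.
\]
The surface $\mathcal B$ consists of $2n$ disjoint proper discs in $Z$. Take the pullback of
$\widetilde Y$ below level $3/2$ and the trivial $q$-fold covering above it. Glue them over each
open tetrahedron at level $3/2$ by a trivialization of $\widetilde Y$. This gives a covering of
$Z\setminus\mathcal B$, which completes to a branched covering $V\to Z$. Pull $\chi$ back along
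$V\to Z\to Y$. The boundary of $V$ consists of $q$ copies of $Y$, a copy of $-\widetilde Y$ on
which the bundle is trivial, and the preimage $Y'$ of $\partial(U\times[1,2])$.

The manifold $Z$ is obtained from $Y\times([0,1]\cup[2,3])$ by adding $n$ one-handles and $2n$
two-handles, and $\mathcal B$ is the union of the cocores of the two-handles. The preimage of a
two-handle consists of at most $q$ two-handles. By \eqref{eq:aps} and \eqref{eq:radical},
\[
 |q\rho(Y,\chi)+\rho(Y',\chi)|\le4kqn\,.
\]

For an edge $e$, let $D_e\subset U$ be the transverse disc. The sphere $\partial(D_e\times[1,2])$
meets $\partial\mathcal B$ in $d_e$ points, where $\sum_ed_e=6n$. Its preimage $T_e\subset Y'$
satisfies $b_1(T_e)\le qd_e$ by the Riemann--Hurwitz formula. The complement of
$T\coloneqq\bigsqcup_eT_e$ in $Y'$ maps into $U\setminus\bigcup_eD_e$, whose components are
contractible. So $\chi$ is trivial on this complement. Lemma~\ref{lem:double} with
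$Y_0=T\times[0,1]$ gives $|\rho(Y',\chi)|\le8k\,b_1(T)\le48kqn$. Divide by $q$.
\end{proof}

Fix once and for all a triangulation of $S^1\times S^1$.

\begin{proposition}[Long Dehn fillings]\label{prop:filling}
Let $Y_0$ be a compact $3$-manifold triangulated with $n$ tetrahedra, whose boundary consists of
tori $T_1,\ldots,T_w$. Suppose that each $T_j$ is identified with $S^1\times S^1$, preserving the
orientation and the triangulation, and let $\mu_j,\lambda_j$ be the two factors. Let $Y$ be the
filling along the slopes $\mu_j+a_j\lambda_j$, where the $a_j$ are nonzero integers. If $\chi$ is
a character of finite order on $Y$ with $\chi(\lambda_j)=\exp(2\pi i\theta_j)$, then
\[
 \Bigl|\rho(Y,\chi)\mp\sum_ja_j\,g(\theta_j)\Bigr|\le Cn,
\]
where the sign depends only on conventions.
\end{proposition}
\begin{proof}
Let $q$ be the order of $\chi$, and let $\Pi$ be the sphere with $q$ holes. Take $q$ copies of
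$Y_0$. Their boundary can be closed in two ways. The first uses the $qw$ filling solid tori and
gives $q$ copies of $Y$. The second attaches, for each $j$, one copy of $\Pi\times S^1$ to the $q$
copies of $T_j$. Here the circle factor goes to $\lambda_j$, and the boundary circles of $\Pi$ go
to the copies of $\mu_j$. The character extends over $\Pi\times S^1$ because $\chi(\mu_j)^q=1$.
Call the resulting closed manifold $Y'$. Decomposing $\Pi$ into pairs of pants shows that $Y'$ has
a triangulation with at most $Cqn$ tetrahedra. Hence $|\rho(Y')|\le Cqn$ by
Proposition~\ref{prop:linear}.

The third closed manifold of Lemma~\ref{lem:three} has one component for each $j$. This component
is the union of $\Pi\times S^1$ with $q$ solid tori, each of slope $\mu_j+a_j\lambda_j$. It is the
circle bundle over $S^2$ with fiber $\lambda_j$ and Euler number $\pm qa_j$, with a sign
independent of $j$. Lemma~\ref{lem:three} and \eqref{eq:lens} now give
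\[
 \Bigl|q\rho(Y,\chi)\mp\sum_jqa_j\,g(\theta_j)\Bigr|\le Cqn+8qw+w\,.
\]
Since $w\le4n$, division by $q$ proves the claim.
\end{proof}

\section{Seifert hypersurfaces of diagrams}\label{sec:seifert}
In this section, we construct a Seifert hypersurface whose essential part is controlled by the
triple points, and we deduce the general inequality.

Let $E_F$ be the exterior of a $2$-knot $F$. Put $G\coloneqq\pi_1E_F$ and $\Gamma\coloneqq[G,G]$.
A Seifert hypersurface is a compact $3$-manifold $W\subset S^4$ with $\partial W=F$, possibly with
closed components. Surgery on $F$ gives the closed manifold $N_F\coloneqq E_F\cup(S^1\times B^3)$
with fundamental group $G$. It contains the closed hypersurface $\wW\coloneqq W\cup B^3$.

\begin{theorem}[Structure of a Seifert hypersurface]\label{thm:structure}
Suppose that $F$ has a diagram with $t$ triple points. Then $F$ has a Seifert hypersurface $W$
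with a decomposition $\wW=Y_0\cup P$ along a closed surface such that
\begin{enumerate}
\item[\textup{(i)}] every loop in $P$ is null-homotopic in $N_F$;
\item[\textup{(ii)}] $Y_0$ is the disjoint union of copies of $S^2\times[0,1]$ and a manifold
$Y_1$ which has a triangulation with at most $Ct$ tetrahedra.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S^4=B_-\cup(S^3\times[0,1])\cup B_+$ with $F\subset S^3\times(0,1)$, so that the diagram is
the projection to $S^3$. Its singular set $\Delta$ is a union of circles and a graph. The vertices
of the graph are the triple points, of valence six, and the branch points, of valence one. Let $U$
be a regular neighborhood of $\Delta$, made of a ball $U_v$ about each vertex and a tube about
each edge or circle.

\smallskip
\emph{Step 1: the hypersurface.} We use a form of the Seifert algorithm of Carter and Saito
\cite{CSSeifert}. Over $S^3\setminus\Int U$, the projection embeds $F$. There we let $W$ be the
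vertical curtain from $F$ up to level $1$.

A cross-section of a tube is a disc $D^2$ with two crossing diameters. One is upper, the other is
lower, and both are co-oriented. These data trivialize the tube, also over a circle. In
$D^2\times[0,1]$, the classical Seifert algorithm gives a disc $\Omega$ containing a half-twisted
band. Its boundary consists of the two arcs of $F$, four vertical segments, and the two arcs of
the oriented smoothing at level $1$. Over the tube we let $W$ be the product of $\Omega$ with the
edge or circle.

Over $\partial U_v$ we now have a surface bounded by Seifert circles at level $1$ and by the
boundary of $F_v\coloneqq F\cap(U_v\times[0,1])$. Cap the Seifert circles by disjoint discs in
$U_v\times\{1\}$. The result is a Seifert surface $S_v$ for the link $\partial F_v$ in the
$3$-sphere $\partial(U_v\times[0,1])$. At a triple point, $F_v$ consists of three disjoint discs.
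The linking numbers of $\partial F_v$ vanish, so $S_v$ induces on each component the framing that
extends over its disc. The circle-valued map dual to $S_v$ therefore extends over the exterior of
$F_v$. A regular preimage is a $3$-manifold $W_v$ bounded by $S_v\cup F_v$. At a branch point,
$S_v$ is a disc, made of two Seifert discs and one band, and $F_v$ is a trivial disc. In this case
we take $W_v$ to be a ball. There are only finitely many local models of vertices, and we choose
one $W_v$ for each model once and for all.

The part constructed so far meets $S^3\times\{1\}$ in a closed oriented surface. This surface
bounds a properly embedded oriented $3$-manifold $W_+\subset B_+$. Adding $W_+$ and smoothing
corners completes $W$.

\smallskip
\emph{Step 2: the decomposition.} Put $W_U\coloneqq W\cap(U\times[0,1])$ and
$F_U\coloneqq F\cap(U\times[0,1])$. Since $F$ is a sphere, the circles of $\partial F_U$ bound
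disjoint proper discs in the ball $B^3\subset\wW$. These discs cut $B^3$ into balls, one for each
component of $F_U$ and one for each component of $F\setminus\Int F_U$. Let $Y_0$ be the union of
$W_U$ with the balls of the first kind. Let $P$ be the union of $W_+$, the curtain, and the balls
of the second kind.

Each ball of the second kind is attached along a connected surface, and the curtain retracts
upward into $W_+$. Hence every loop in $P$ is homotopic into $W_+\subset B_+$. This proves (i).

\smallskip
\emph{Step 3: the components of $Y_0$.} Each component $\delta$ of $\Delta$ determines a part of
$Y_0$, and these parts are disjoint. If $\delta$ is a circle without triple points, then $W_U$
over $\delta$ is the solid torus $\Omega\times S^1$, and $F_U$ consists of two longitudinal annuli.
The two balls are $2$-handles attached along these annuli, and the union is $S^2\times[0,1]$. If
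$\delta$ is an arc between two branch points, then $W_U$ is a ball and $F_U$ is one annulus. The
union with the $2$-handle is again $S^2\times[0,1]$.

Let $Y_1$ be the union of the remaining parts. The corresponding components of $\Delta$ have $t$
triple points, at most $6t$ edges, and at most $6t$ branch points. Triangulate $\Omega\times[0,1]$
and the finitely many models $W_v$ compatibly, with their intersections with $F$ as subcomplexes.
This triangulates the relevant part of $W_U$ with at most $Ct$ tetrahedra. For each relevant
component of $F_U$, cone off its boundary circles and then take the cone on the resulting sphere.
This triangulates the attached balls with at most $Ct$ further tetrahedra and proves (ii).
\end{proof}

\begin{theorem}[Signature bound for the triple point number]\label{thm:main}
Let $F$ be a fibered $2$-knot with closed fiber $\Sigma$. For every representation
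$\chi:\pi_1\Sigma\to U(k)$ with finite image,
\[
 |\rho(\Sigma,\chi)|\le C\,k\,t(F)\,.
\]
Moreover, $\log|\Tors H_1(\Sigma;\Z)|\le C\,t(F)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:structure} to a minimal diagram, and let $n\le C\,t(F)$ be the number of
tetrahedra in $Y_1$. The infinite cyclic cover of $N_F$ is $\Sigma\times\R$, so
$\pi_1\Sigma=\Gamma$. The hypersurface $\wW$ is a regular level set of a map $N_F\to S^1$ which has
degree one on a meridian. Lifting this map identifies $\wW$ with a level set of a proper function
$\Sigma\times\R\to\R$. Hence $\wW$ and a distant copy of $\Sigma$ cobound a compact submanifold
$V\subset\Sigma\times\R$. In particular, $\chi$ defines a flat bundle on $V$, and the projection
$\wW\to\Sigma$ has degree one.

Any two cycles in $\Sigma\times\R$ can be separated by translation. Thus the ordinary and twisted
intersection forms of $V$ vanish, and $\rho(\Sigma,\chi)=\rho(\wW,\chi)$ by \eqref{eq:aps}. By (i),
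the bundle is trivial over $P$. The copies of $S^2\times[0,1]$ contribute neither to
$\rho(DY_0,\chi')$ nor to $b_1(\partial Y_0)$. Since $b_1(\partial Y_1)\le6n$,
Lemma~\ref{lem:double} and Proposition~\ref{prop:linear} give
\[
 |\rho(\wW,\chi)|\le52k\cdot2n+4k\cdot6n\,.
\]
This proves the first inequality.

By Poincar\'e duality, the degree-one map induces a split surjection $H_1(\wW)\to H_1(\Sigma)$. By
(i), it kills the image of $H_1(P)$. Therefore $H_1(\Sigma)$ embeds in
\[
 H_1(\wW)/\operatorname{im}H_1(P)\ \subset\ H_1(\wW,P)\cong H_1(Y_0,\partial Y_0)\,.
\]
The torsion of the last group comes from $Y_1$. The relative boundary matrix from triangles to
edges has at most $2n$ columns, each of Euclidean norm at most $3$. Hadamard's inequality bounds
the order of the torsion of its cokernel by $9^n$.
\end{proof}

\section{Twist-spun alternating knots}\label{sec:alternating}
In this section, we show that the two quantities in Theorem~\ref{thm:main} together detect the
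crossing number of an alternating knot. The order of $H_1$ controls the number of twist regions,
and a suitable character detects their lengths.

Fix a reduced alternating diagram of a nontrivial knot $K$, with $c$ crossings, and shade it as a
checkerboard. Its Tait graph $\mathcal G$ has the shaded regions as vertices, the crossings as
edges, and the unshaded regions as faces. It is a connected plane graph without loops or bridges.
The number of its spanning trees is $\det K=|H_1(\Sigma_K;\Z)|$.

Two bigons cannot occupy adjacent corners of a crossing, because $K$ has one component. The
crossings are therefore partitioned into maximal chains joined by bigons, called twist regions. If
the chain closes up, we open it at one bigon. Let $w$ be the number of twist regions. A twist
region with unshaded bigons is a family of \emph{parallel} edges of $\mathcal G$. Every other twist
region, including a single crossing, is a path of edges in \emph{series}. We choose the shading so
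that at least $c/2$ edges lie in series regions.

Estimates of the following kind are known \cite{Stoimenow}. We give a proof for our definition of
$w$.

\begin{lemma}[The number of twist regions]\label{lem:twist}
We have $w\le10\log_2\det K$.
\end{lemma}
\begin{proof}
Let $v_3$ and $f_3$ count the vertices and faces of degree at least three. If the chain does not
close up, $w$ is $c$ minus the number of bigons, which is $v_3+f_3-2$ by Euler's formula. In all
cases $w\le v_3+f_3$. By duality, it suffices to prove $v_3\le5\log_2\det K$.

Let $B$ be a block of $\mathcal G$, with $s_B\ge2$ spanning trees. By \cite{LEC}, its vertices can
be ordered so that every vertex but the first has an earlier neighbor and every vertex but the last
has a later neighbor. Let $d^-(v)$ and $d^+(v)$ count the edges from $v$ to earlier and later
vertices. Choosing an edge to an earlier vertex at each vertex but the first gives a spanning tree.
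Thus $s_B\ge\prod d^-(v)$, and likewise $s_B\ge\prod d^+(v)$, where the zero factor is omitted. A
vertex of degree at least three which is neither first nor last has $d^-(v)d^+(v)\ge2$. So $B$ has
at most $2\log_2s_B+2$ vertices of degree at least three. There are fewer cut vertices than blocks,
and $\det K=\prod_Bs_B$. Hence $v_3\le\sum_B(2\log_2s_B+3)\le5\log_2\det K$.
\end{proof}

Orient the edges of $\mathcal G$, coherently along each series path. In the Euclidean space $\R^c$
of functions on edges, a \emph{flow} is the difference of a function on faces, left minus right. A
\emph{tension} is the difference of a function on vertices, head minus tail. Flows and tensions
form orthogonal complements. Let $\pi$ be the orthogonal projection onto the flows.

\begin{lemma}[Characters from flows]\label{lem:character}
Let $x\in\Z^c$ and $\theta\coloneqq\pi(x)$. There is a character $\chi$ of $H_1(\Sigma_K;\Z)$ with
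\[
 |\rho(\Sigma_K,\chi)|\ \ge\ \sum_{e\text{ series}}g(\theta_e)-\sum_{e\text{ parallel}}g(\theta_e)-Cw\,.
\]
\end{lemma}
\begin{proof}
Since $\theta$ is a flow and $\theta-x$ is a tension, there are $\R/\Z$-valued functions $\alpha$
on vertices and $\psi$ on faces such that
\[
 \alpha(v')-\alpha(v)=\theta_e=\psi(f)-\psi(f')\quad\text{in }\R/\Z
\]
for every edge $e$ with tail $v$, head $v'$, left face $f$, and right face $f'$. Color the segment
of the diagram between a vertex $v$ and a face $f$ by $\alpha(v)+\psi(f)$. The diagram is
alternating, so the over-strand has the same position relative to the shading at every crossing.
After replacing $\alpha$ by $-\alpha$ if necessary, its two segments have the same color, and the
two under-segments differ from this color by $\theta_e$ and $-\theta_e$. This is a Fox coloring.
It defines a homomorphism from the knot group to $O(2)$, sending a meridian of color $u$ to the
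reflection $z\mapsto\exp(2\pi iu)\bar z$. Its restriction to the subgroup of index two descends to
a character $\chi$ of $\pi_1\Sigma_K$. The order of $\chi$ is finite because $\det K$ is finite.

Enclose each twist region in a ball, and let $Y_0\subset\Sigma_K$ be the preimage of the complement
of these balls. Collapsing the balls turns the diagram into a connected four-valent plane graph
with $w$ vertices. Hence $Y_0$ has a triangulation with at most $Cw$ tetrahedra which is standard
on each boundary torus. On the $j$th torus, let $\lambda_j$ be a lift of the circle surrounding the
two twisted strands. Let $\mu_j$ be the meridian for the tangle without crossings. A half twist
lifts to a Dehn twist along $\lambda_j$. Thus $\Sigma_K$ is the filling along the slopes
$\mu_j+a_j\lambda_j$, where $|a_j|$ is the number of crossings in the region and the sign of $a_j$
records the handedness of the twist. In an alternating diagram, all series regions have one
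handedness and all parallel regions have the other.

At any crossing $e$ of the $j$th region, the surrounding circle is a product of meridians of the
over-strand and of an under-segment. Hence $\chi(\lambda_j)=\exp(\pm2\pi i\theta_e)$. Since $g$ is
even, Proposition~\ref{prop:filling} gives the assertion.
\end{proof}

\begin{proposition}[Detection of the crossing number]\label{prop:detect}
There is a character $\chi$ of $H_1(\Sigma_K;\Z)$ such that
\[
 c\le9\,|\rho(\Sigma_K,\chi)|+C\log\det K\,.
\]
\end{proposition}
\begin{proof}
We first construct a flow which stays away from the integers on series edges and is small on
parallel edges. Consider the faces other than the bigons inside parallel regions. Join two of them
when they lie on opposite sides of a series edge. This gives a planar graph without loops, so it
has a proper coloring by the six numbers $0,\frac16,\ldots,\frac56$. Across the bigons of each
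parallel region, interpolate linearly between the values on the two outer faces. Let $\phi$ be the
flow of the resulting function on faces. On a series region, $\phi$ is constant and
$\frac16\le|\phi_e|\le\frac56$, so $g(\phi_e)\ge\frac5{18}$. On a parallel region with $a$ edges,
$|\phi_e|\le1/a$, so the sum of the $g(\phi_e)$ over the region is at most $2$.

Next we approximate $\phi$ by the projection of an integer vector $x$. Put $x_e\coloneqq0$ on
parallel edges. On a series region with $a$ edges, choose the $x_e$ so that their sum is an integer
nearest to $a\phi_e$. Let $\bar x$ be obtained by averaging $x$ along each series path. Flows are
constant along these paths, so $\theta\coloneqq\pi(x)=\pi(\bar x)$. On every twist region with $a$
edges we have $|\bar x_e-\phi_e|\le1/a$. Therefore
\[
 \|\theta-\phi\|^2=\|\pi(\bar x-\phi)\|^2\le\|\bar x-\phi\|^2\le w\,.
\]
The Lipschitz property of $g$ and the Cauchy--Schwarz inequality give
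$\sum_e|g(\theta_e)-g(\phi_e)|\le2\sqrt{cw}$. By Lemma~\ref{lem:character},
\[
 |\rho(\Sigma_K,\chi)|\ge\frac5{18}\cdot\frac c2-2w-2\sqrt{cw}-Cw\ge\frac c9-Cw,
\]
where we used $2\sqrt{cw}\le c/36+36w$. Lemma~\ref{lem:twist} completes the proof.
\end{proof}

\begin{theorem}[Triple point numbers of $2$-twist-spun alternating knots]\label{thm:alternating}
There is an absolute constant $\eps>0$ such that every alternating knot $K$ satisfies
\[
 \eps\,c(K)\le t(\tau^2K)\le4c(K)\,.
\]
\end{theorem}
\begin{proof}
The upper bound is \eqref{eq:upper}. The closed fiber of $\tau^2K$ is $\Sigma_K$, so
Theorem~\ref{thm:main} bounds both terms on the right side of Proposition~\ref{prop:detect} by
$C\,t(\tau^2K)$.
\end{proof}

\begin{corollary}\label{cor:complexity}
For every nontrivial alternating knot $K$, the least number of tetrahedra in a triangulation of
$\Sigma_K$ lies between $c(K)/C$ and $C\,c(K)$.
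\end{corollary}
\begin{proof}
A diagram gives a triangulation of $S^3$ with at most $C\,c(K)$ tetrahedra in which $K$ is a
subcomplex, and this lifts to $\Sigma_K$. Conversely, a triangulation with $n$ tetrahedra gives
$|\rho(\Sigma_K,\chi)|\le52n$ by Proposition~\ref{prop:linear} and $\det K\le9^n$ by Hadamard's
inequality. Apply Proposition~\ref{prop:detect}.
\end{proof}

\section{Comparison with quandle cohomology}\label{sec:quandle}
In this section, we show that the lower bound of Theorem~\ref{thm:alternating} cannot be obtained
from quandle cycles.

\subsection{The shadow fundamental class and the IK map}
Let $m\in G$ be a meridian of a $2$-knot $F$, and put $H\coloneqq\langle m\rangle$. The knot quandle
is $X\coloneqq H\backslash G$, with $x*y\coloneqq x\,\eta(y)$ and $\eta(Hu)\coloneqq u^{-1}mu$. The
covering rack space $M\coloneqq B(G;X)$ has an $n$-cube for each $(u;x_1,\ldots,x_n)\in G\times X^n$.
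The cellular boundary of this cube is
\[
 \sum_{i=1}^n(-1)^i\bigl[(u;x_1,\ldots,\widehat{x_i},\ldots,x_n)
 -(u\eta(x_i);x_1*x_i,\ldots,x_{i-1}*x_i,x_{i+1},\ldots,x_n)\bigr]\,.
\]
Dividing by the cubes with $x_i=x_{i+1}$ for some $i$ gives the complex $C_*^Q(G;X)$. Forgetting
$u$ gives the quandle complex $C_*^Q(X)$.

The sheets of a diagram are colored by $X$. Its complementary regions are colored by $G$, starting
with $1$ on the unbounded region. At a triple point, let $u$ be the color of the region from which
all three normals point away. Let $x,y,z$ be the colors of the adjacent bottom, middle, and top
sheets. The signed sum of the cubes $(u;x,y,z)$ is a cycle in $C_3^Q(G;X)$. Its class $[F]$, the
\emph{shadow fundamental class}, is independent of the diagram \cite{CJKLS,CKS,KO}. Every $2$-knot
has a diagram without branch points \cite{CSBranch}. For such a diagram the sum is already a cycle
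in $M$, so $[F]$ comes from $H_3(M;\Z)$.

Let $\ell(F)$ be the least number of terms, counted with multiplicity, in a cycle representing
$[F]$. Then $\ell(F)\le t(F)$. A coloring of the sheets by another quandle, together with a
coloring of the regions, induces a chain map on $C_*^Q(G;X)$ that sends generators to generators or
to zero. The cocycle invariant of the coloring is evaluated on the image of $[F]$. Consequently,
any lower bound for $t(F)$ obtained by showing that a cocycle cannot take its value on a short
cycle is also a lower bound for $\ell(F)$. This includes the lengths of cocycles used in
\cite{SatohLength,InoueLength}.

Let $E$ be the contractible simplicial set with $n$-simplices $X^{n+1}$, and put
$A_X\coloneqq|E|/G$. Fix $o\in X$. In degree three, the IK chain map $\varphi$ from $C_*^Q(X)$ to the
normalized chains of $A_X$ is \cite[\S3.2]{IK}, \cite[\S3]{Operations}
\begin{equation}\label{eq:ik}
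 \begin{split}
 \varphi(x,y,z)={}&(o,x,y,z)-(o,x*y,y,z)\\
 &-(o,x*z,y*z,z)+(o,(x*y)*z,y*z,z)\,.
 \end{split}
\end{equation}
The subgroup $\Gamma$ acts freely and transitively on $X$. Thus $|E|/\Gamma$ is a classifying space
for $\Gamma$, and it maps onto $A_X$. We also write $\varphi_*$ for the composite with forgetting
the region label. The following proposition is proved in Appendix~\ref{app:ik}.

\begin{proposition}[The IK image of the fundamental class]\label{prop:ik}
Let $W$ be a connected Seifert hypersurface of $F$. Up to a sign depending only on conventions,
$\varphi_*[F]$ is the image of $[\wW]$ under $H_3(\wW)\to H_3(\Gamma)\to H_3(A_X)$.
\end{proposition}

\subsection{Two-bridge knots}
For odd $q\ge3$ and $r$ prime to $q$, let $K(q,r)$ be the two-bridge knot with double branched
cover $L(q,r)$. For $F=\tau^2K(q,r)$, Zeeman's theorem gives $\Gamma\cong\Z/q$ and
$G=\Gamma\rtimes\langle m\rangle$, where $m$ acts by $-1$. Thus $X$ is the dihedral quandle of
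order $q$.

\begin{lemma}[Detection by the IK map]\label{lem:detect}
For $F=\tau^2K(q,r)$, the map $\varphi_*:H_3(M;\Z)\to H_3(A_X;\Z)$ is injective.
\end{lemma}
\begin{proof}
Nosaka's model \cite[Theorem 2.1]{Model}, \cite[Theorem 2.1]{Operations} states that
$M\simeq\Omega\mathcal Y$ for the simply connected space
\[
 \mathcal Y\coloneqq\hocolim\bigl[BG\longleftarrow B(H\times\Z)\longrightarrow BH\bigr],
\]
where the maps are induced by $(u,j)\mapsto u$ and $(u,j)\mapsto um^j$. Here $H\cong\Z$. The double
mapping cylinder of $BH\leftarrow B(H\times\Z)\to BH$ is a union of two solid tori whose meridians
form a basis, so it is $S^3$. Hence $\mathcal Y\simeq BG\cup_{BH}S^3$.

The element $m$ acts by $-1$ on $H_1(\Gamma)\cong\Z/q$ and trivially on $H_3(\Gamma)\cong\Z/q$. The
Wang sequence gives $H_2(G)=0$ and $H_4(G)\cong\Z/q$. Since $H_1(H)\to H_1(G)$ is an isomorphism,
the Mayer--Vietoris sequence gives $H_2(\mathcal Y)=0$ and $H_4(\mathcal Y)\cong\Z/q$. Thus
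$\mathcal Y$ is $2$-connected, and the homology suspension
$H_3(\Omega\mathcal Y)\to H_4(\mathcal Y)$ is an isomorphism. It follows that $H_3(M)$ has order $q$.

The space $A_X$ is the quotient of $|E|/\Gamma$ by the involution induced by $m$. With coefficients
in $\Z[1/2]$, its homology is therefore the module of coinvariants of $H_*(\Gamma)$. Hence
$H_3(\Gamma)\to H_3(A_X)$ is injective. The class of $L(q,r)$ generates $H_3(\Gamma)$, so
$\varphi_*[F]$ has order $q$ by Proposition~\ref{prop:ik}. As $[F]$ comes from $H_3(M)$, the image
of $H_3(M)$ has order at least $q$. This proves injectivity.
\end{proof}

Let $f_1=f_2=1,\ f_3=2,\ldots$ be the Fibonacci numbers. For $k\ge1$ with $k\not\equiv2\pmod3$, put
\[
 a\coloneqq f_{2k+1},\qquad b\coloneqq f_{2k},\qquad q\coloneqq ab+1\,.
\]
One of $a,b$ is even, so $q$ is odd. It is prime to $a$, and $q\ge3^k$.

\begin{theorem}[An exponential gap]\label{thm:gap}
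Put $F_k\coloneqq\tau^2K(q,1)$ and $F_k'\coloneqq\tau^2K(q,a^2)$. There is a meridian-preserving
isomorphism of their knot groups whose induced isomorphism of knot quandles carries $[F_k]$ to
$[F_k']$. In particular, the two $2$-knots have the same quandle cocycle invariants, with or without
region colors. Nevertheless,
\[
 t(F_k)\ge\eps q,\qquad \ell(F_k)\le t(F_k')\le16k+4\le C\log q\,.
\]
\end{theorem}
\begin{proof}
The lens spaces $L(q,1)$ and $L(q,a^2)$ are homotopy equivalent by an orientation-preserving map
\cite[\S29]{Cohen}. Hence there is an isomorphism of their fundamental groups which matches their
fundamental classes in $H_3(\Gamma)$. It commutes with $-1$, so it extends to an isomorphism of knot
groups preserving $m$. Use it to identify $G$, $X$, and $M$ for the two $2$-knots. Lift $[F_k]$ and
$[F_k']$ to $H_3(M)$ by diagrams without branch points. By Proposition~\ref{prop:ik}, the two lifts
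have the same IK image. By Lemma~\ref{lem:detect}, they are equal. Thus $[F_k]=[F_k']$, and
$\ell(F_k)=\ell(F_k')\le t(F_k')$.

The knot $K(q,1)$ is a $(2,q)$-torus knot. It is alternating with crossing number $q$, so
$t(F_k)\ge\eps q$ by Theorem~\ref{thm:alternating}. For the other knot, put
\[
 T\coloneqq\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 T'\coloneqq\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad B\coloneqq(TT')^k\,.
\]
The first column of $B$ has entries $a,b$, and therefore
\[
 BTB^{-1}=\begin{pmatrix}1-ab&a^2\\-b^2&q\end{pmatrix}\,.
\]
This is a word of length $4k+1$ in $T^{\pm1}$ and $T'^{\pm1}$. Reading its letters as half twists
gives a rational tangle with $4k+1$ crossings whose fraction is $a^2/q$. One of its closures is
$K(q,a^2)$ or its mirror image. Now \eqref{eq:upper} gives $t(F_k')\le16k+4$.
\end{proof}

By \eqref{eq:upper} and the torsion estimate in Theorem~\ref{thm:main}, we also have
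$t(F_k)\le4q$ and $t(F_k')\ge(\log q)/C$. Thus the two triple point numbers have orders of magnitude
exactly $q$ and $\log q$.

\appendix
\section{The IK chain of a diagram}\label{app:ik}

We prove Proposition~\ref{prop:ik} by reducing it to the tetrahedral decomposition of a classical
link diagram. The classical step is the one used in \cite[\S7.4]{IK}. Inoue \cite{Inoue2026} relates
a version of the IK chain to triangulations of Seifert hypersurfaces. We need the equality of
homology classes and give a direct argument.

Regard $F$ as a surface in $\R^3\times\R\subset S^4$, with base point $\infty$, whose diagram has no
branch points. The boundary components of the universal cover of $E_F$ are indexed by $X$. Since
$|E|$ is contractible, there is an equivariant map from this cover to $|E|$ which sends the boundary
component $x$ to the vertex $x$ and a chosen lift of $\infty$ to $o$. It descends to the exterior
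and extends to a map
\[
 f:(S^4,F)\longrightarrow(A_X,*)
\]
which is constant on a tubular neighborhood of $F$. The group $H_3(S^4,F)\cong H_2(F)$ is generated
by $[W,\partial W]$. The restriction of $f$ to $W$ lifts to $|E|/\Gamma$ and is constant on
$\partial W$. This lift induces the natural homomorphism $\pi_1\wW\to\Gamma$. Hence
$f_*[W,\partial W]$ is the image of $[\wW]$ in $H_3(A_X)$.

The generator of $H_3(S^4,F)$ is also represented by the singular curtain
\[
 \gamma:F\times[0,\infty]\longrightarrow S^4,\qquad \gamma(u,s)\coloneqq u+(0,s),
\]
which sends $F\times\{\infty\}$ to $\infty$. The preimage of $F$ consists of $F\times\{0\}$ and a link
$L\subset F\times(0,\infty)$. A point of $L$ records a sheet lying above $u$. The projection of $L$
to the sphere $F$ is a link diagram. It has one crossing for each triple point, located on the
bottom sheet, with the middle sheet giving the under-strand and the top sheet the over-strand.
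Vertical rays to $\infty$ color its arcs and regions by $X$. At the crossing corresponding to a
triple point $(x,y,z)$, the source region has color $x$, the adjacent under-arc has color $y$, and
the over-arc has color $z$. The signs agree up to one global convention. So the image of $[F]$ in
$H_3^Q(X)$ is the class of the shadow cycle of this link diagram.

If $L$ is empty, $f\gamma$ lifts to $|E|$ and both classes vanish. Otherwise isotope $L$ so that its
diagram is connected and each component has both an overcrossing and an undercrossing. Reidemeister
moves do not change the class of the shadow cycle \cite{CKS}. Let $Q$ be obtained from
$F\times[0,\infty]$ by collapsing each boundary sphere and each component of $L$ to a point. The map
$f\gamma$ factors through $Q$. By \cite[\S3]{Weeks}, the space $Q$ is triangulated with one
tetrahedron at each corner of each crossing. Order the vertices of this tetrahedron as the top
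sphere, the bottom sphere, the under-strand, and the over-strand. The face identifications preserve
this order.

Pull back the universal cover of $E_F$, and complete it by adding the lifts of the vertices of $Q$.
Lift each tetrahedron from the top sphere labeled $o$. The lift of $f\gamma$ sends its vertices to
$o$, the color of its region, the color of the adjacent under-arc, and the color of the over-arc.
For the four corners at a crossing $(x,y,z)$, these are the four tuples in \eqref{eq:ik}. Adjacent
corners have opposite orientations, which gives the signs in \eqref{eq:ik}, multiplied by the sign
of the crossing.

The group $G$ acts freely on the cells of positive dimension in the completed cover, and $|E|$ is
contractible. The lift of $f\gamma$ is therefore equivariantly homotopic, relative to the vertices,
to the simplicial map determined by these labels. Thus the image of $[Q]$ in $H_3(A_X)$ is
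$\pm\varphi_*[F]$. It is also $\pm f_*[W,\partial W]$, which proves Proposition~\ref{prop:ik}.

\end{document}
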